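\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{results}[theorem]{Results}
\newtheorem{digression}[theorem]{Digression}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\BP}{\operatorname{BP}}
\newcommand{\Gr}{\operatorname{L}}
\newcommand{\SAT}{\operatorname{SAT}}
\newcommand{\sat}{\operatorname{sat}}
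\newcommand{\FEAS}{\operatorname{FEAS}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\person}[1]{\textsc{#1}}

\title{Quantum Satisfiability with One Right Angle per Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quantum logic, propositional terms take subspaces of a Hilbert space as
values. A term is weakly satisfiable if its value can be made non-zero, and
strongly satisfiable if it can be made the whole space.

Herrmann and Ziegler proved that over $\IR^d$ and $\IC^d$, for each $d\geq3$,
both questions are complete for nondeterministic polynomial time on real
Blum-Shub-Smale machines. Their proof rebuilds the ground field, operation by
operation, inside the lattice of subspaces.

We give a short proof in which the scalar product does the arithmetic. A single
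orthogonality relation expresses $x^*(y-z)=w$, and with it conjugation,
multiplication, and subtraction. One reduction then serves weak and strong
satisfiability, real and complex ground fields, and all dimensions $d\geq3$.
\end{abstract}

\tableofcontents
\bigskip

The argument below asks of the reader only elementary linear algebra. Its one
outside ingredient is the completeness of polynomial feasibility, the problem we
reduce from. A closing \emph{digression} on unusual ground fields draws on more,
but no other part of the paper depends on it.

\section{Introduction}

\person{Birkhoff} and \person{von Neumann} \cite{BvN} proposed to treat the
subspaces of a Hilbert space as truth values. In dimension one this is Boolean
logic, so each higher dimension has its own version of the satisfiability
problem. We adopt the setting of \person{Herrmann} and \person{Ziegler}
\cite{HZ}.

\begin{definition}\label{d:QL}
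Let $\IF$ be a \textsf{$\ast$-subfield} of $\IC$, that is, a subfield closed
under complex conjugation $x\mapsto x^*$. Put
$\IK:=\IF\cap\IR=\operatorname{Re}\IF$.
\begin{enumerate}
\item[a)] An \textsf{$\IF$-unitary space} $\calH$ is an $\IF$-vector space, here
always of finite dimension $d\geq1$, with a Hermitian form
$\ip{\vec v}{\vec w}$ that is linear in $\vec w$ and has
$\ip{\vec v}{\vec v}\neq0$ for all $\vec v\neq\vec0$. The space $\IF^d$ carries
the form $\sum_j v_j^*w_j$.
\item[b)] $\Gr(\calH)$ is the set of subspaces of $\calH$, ordered by inclusion
$\leq$, with
\[ S\wedge T:=S\cap T,\qquad S\vee T:=S+T,\qquad \neg S:=S^\perp,\qquad
\Zero:=\{\vec0\},\qquad\One:=\calH . \]
A \textsf{point} is a subspace of dimension one.
\item[c)] A term over $\wedge,\vee,\neg,\Zero,\One$ is \textsf{weakly
satisfiable} in $\Gr(\calH)$ if some assignment gives it a value $\neq\Zero$,
and \textsf{strongly satisfiable} if some assignment gives it the value $\One$.
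The two decision problems are denoted by $\sat_{\Gr(\calH)}$ and
$\SAT_{\Gr(\calH)}$.
\item[d)] In the problems \textsf{with constants} over $\Gr(\IF^d)$, the input
also fixes the values of some variables, as column spans of given matrices.
\end{enumerate}
\end{definition}

We use freely that $\calH=S\oplus\neg S$, that every subspace has an orthogonal
basis, and that pairwise orthogonal non-zero vectors are linearly independent.

\begin{convention}\label{c:Standard}
If $\IF\neq\IK$, fix $\theta\in\IF$ with $\theta^*=-\theta\neq0$, taking
$\theta=i$ when $i\in\IF$. Then $\IF=\IK\oplus\theta\IK$ and $\theta^2\in\IK$,
and machines handle elements of $\IF$ as pairs over $\IK$.

Call $\calH$ \textsf{standard} if $\IF$ is $\IK$ or $\IK+i\IK$, and if $\calH$
has an orthogonal basis which is \textsf{equinormal}, meaning that all its
vectors $\vec v$ have the same value $\ip{\vec v}{\vec v}$. Examples are
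$\IR^d$, $\IC^d$, and $\IQ^d$.
\end{convention}

Standard spaces are the ones to which the completeness theorem of \cite{HZ}
refers; cf.\ Digression~\ref{d:Field}.

\subsection{Complexity in the Blum-Shub-Smale Model}

A BSS machine over $\IK$ performs field operations and equality tests at unit
cost, and may hold finitely many constants from $\IK$. Allowing it polynomial
time and guesses from $\IK$ defines the class $\NP_\IK$. The languages of bit
strings so accepted by machines without constants form the class
$\BP(\NP^0_\IK)$.

\begin{fact}[{\cite{BSS}, \cite[Chapter~5]{BCSS}}]\label{f:Feas}
Consider the question whether finitely many given polynomials have a common
root in $\IK$.
\begin{enumerate}
\item[a)] For coefficients from $\IK$ this problem, $\FEAS_{\IK,\IK}$, is
$\NP_\IK$--complete under many-one reductions by polynomial-time BSS machines.
\item[b)] For integer coefficients this problem, $\FEAS_{\IZ,\IK}$, is
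$\BP(\NP^0_\IK)$--complete under many-one reductions by polynomial-time Turing
machines.
\end{enumerate}
\end{fact}

Order tests may be admitted wherever Fact~\ref{f:Feas} stays valid with them.
This includes $\IR$ and $\IQ$, where $x\geq0$ is certified by guessing four
squares with sum $x$. The class $\BP(\NP^0_\IR)$ is now usually called
$\exists\IR$ \cite{SCM}.

\subsection{Overview: Earlier Work, Results, and Methods}

\person{Dunn}, \person{Hagge}, \person{Moss}, and \person{Wang} \cite{DHMW}
derived the decidability of quantum logic over $\IC^d$ from Tarski's theorem.
The complexity of satisfiability was settled in \cite{HZ}, whose lower bound has
three layers (section numbers refer to the arXiv version).
First, \person{von Neumann}'s $d$-frames \cite{Neumann} supply lattice terms for
subtraction and multiplication, and hence a copy of the field $\IF$ within
$\Gr(\calH)$ (\S\S3.3--3.5). Second, the frames are refined to orthonormal ones
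in order to define conjugation; this is what makes the complex case hard for
\emph{real} machines (\S\S3.6--3.7). Third, \person{Huhn}'s diamonds carry the
result over from strong to weak satisfiability (\S4.4 and \S5.1).

Later treatments keep the first layer. \person{Herrmann}, \person{Sokoli}, and
\person{Ziegler} \cite{HSZ} write the \person{von Staudt} constructions with
cross products, for real fields in dimension three. \person{Herrmann}
\cite[\S4]{Herrmann} handles both problems for subspace lattices without
negation, by means of frames, their coordinate rings, and retractive terms. For
a different, partial Boolean semantics, \person{Dawar} and \person{Shah}
\cite{DS} obtain $\exists\IR$--completeness over $\IR^d$ for $d\geq3$ and over
$\IC^d$ for $d\geq4$, with Kochen--Specker sets as gadgets.

We reprove the main theorem of \cite[\S3.7]{HZ}, together with its weak
counterpart \cite[\S5.1]{HZ}.

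\begin{results}
Let $d\geq3$.
\begin{enumerate}
\item[a)] Polynomial equations with conjugation translate in polynomial time
into a term that is strongly satisfiable if they are solvable, and identically
$\Zero$ otherwise. The translation is uniform in $d$ and independent of $\IF$
and $\calH$ (Theorem~\ref{t:Main}a).
\item[b)] Weak and strong satisfiability are $\BP(\NP^0_\IK)$--complete over
every standard space of dimension $d$. Hardness needs no equinormal basis
(Theorem~\ref{t:Main}b).
\item[c)] With constants, both are $\NP_\IK$--complete (Theorem~\ref{t:Main}c).
\end{enumerate}
\end{results}

The method rests on a remark about the Euclidean plane: the vector $(x,1)$ is
perpendicular to the segment from $(z,w)$ to $(y,0)$ exactly when $x(y-z)=w$.
Over $\IC$ the same right angle says $x^*(y-z)=w$, and equations of this one type
suffice for all of polynomial feasibility. The lattice therefore only has to
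assemble points from their coordinates. No terms for the field operations are
constructed, and conjugation needs no separate treatment. Nor do the two axes
need equal units, since the trivial equation $1^*(1-0)=1$ calibrates them. This
replaces the first two layers. The third is replaced by Lemma~\ref{l:Compile},
whose auxiliary variables are not required to form a frame or a diamond.

Several ingredients are borrowed. Placing the scalars on the diagonal of a
coordinate quadrangle is \person{Hall}'s way of labelling a projective plane
\cite[\S20.3]{Hall}. Splitting polynomials into basic equations is routine; cf.\
\cite{Shor}. The upper bound is the argument of \cite[\S2.4]{HZ}. Joins of Sasaki
projections and the counting of orthogonal subspaces, which make up
Lemma~\ref{l:Compile}, both occur in the diamond terms of
\cite[\S\S4.4--4.5]{HZ}; our observation is that they work without the diamond.
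The further results of \cite{HZ}, such as those on dimension two and on
indefinite dimension, are not treated here.

\section{Quantum Logic in Fixed Dimension}

\subsection{Both Satisfiability Problems are in BSS--$\NP$}

\begin{proposition}\label{p:Upper}
\begin{enumerate}
\item[a)] For standard $\calH$, both $\sat_{\Gr(\calH)}$ and $\SAT_{\Gr(\calH)}$
belong to $\BP(\NP^0_\IK)$.
\item[b)] For every $\IF$, both problems with constants over $\Gr(\IF^d)$ belong
to $\NP_\IK$.
\end{enumerate}
\end{proposition}

\begin{proof}
In an equinormal orthogonal basis the form is a non-zero multiple of that of
$\IF^d$, and so has the same orthogonality relation. We may thus take
$\calH=\IF^d$ in a) as well.

Represent subspaces as column spans of $d\times d$--matrices, and guess one
matrix for each free variable. The join of the spans of $M$ and $M'$ is the span
of $(M|M')$. The complement of the span of $M$ is the kernel of the conjugate
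transpose of $M$. Meets are given by $S\wedge T=\neg(\neg S\vee\neg T)$. Hence
Gaussian elimination evaluates each connective with $\calO(d^3)$ operations in
$\IF$, conjugation included. Accept if the final matrix has positive rank,
respectively rank $d$.

Carrying out these operations on pairs over $\IK$ requires at most the constant
$\theta^2$. In a) this is $-1$ or not needed at all.
\end{proof}

\subsection{Dimension Conditions Compile into a Single Term}

A \textsf{dimension condition} has the form ``$\dim s\geq k$'', where $s$ is a
term and $0\leq k\leq d$.

\begin{lemma}\label{l:Compile}
Given $d$ and a finite list $\Sigma$ of dimension conditions, one can compute in
time polynomial in $d$ and the length of $\Sigma$ a term $t$, in the variables
of $\Sigma$ and auxiliary ones, such that in every unitary space of dimension
$d$:
\begin{enumerate}
\item[a)] each assignment satisfying $\Sigma$ extends to one with $t=\One$;
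\item[b)] each assignment with $t\neq\Zero$ satisfies $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subspace $S$ has $\dim S\geq k$ if and only if there are $Y_1,\ldots,Y_k$ for
which all of
\begin{equation}\label{e:Count}
S\wedge Y_j\wedge\neg Y_1\wedge\cdots\wedge\neg Y_{j-1}
\qquad(j=1,\ldots,k)
\end{equation}
are non-zero. For these are $k$ pairwise orthogonal subspaces of $S$; and in the
other direction, any $k$ pairwise orthogonal points in $S$ will do as the $Y_j$.

Next put
\[ N(T;Z_1,\ldots,Z_d)\;:=\;\bigvee\nolimits_{r=1}^d
\big(Z_r\wedge(T\vee\neg Z_r)\big). \]
If $T=\Zero$, then $N=\Zero$ whatever the $Z_r$ are. If $T$ contains some
$\vec v\neq\vec0$, extend it to an orthogonal basis
$\vec v,\vec w_2,\ldots,\vec w_d$ and let the $Z_r$ be the points spanned by
$\vec v,\vec v+\vec w_2,\ldots,\vec v+\vec w_d$. None of the hyperplanes
$\neg Z_r$ contains $\vec v$. So $T\vee\neg Z_r=\One$ for all $r$, and
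$N=\bigvee_rZ_r=\One$.

Now form the terms (\ref{e:Count}) for each condition in $\Sigma$, with fresh
variables $Y_j$. Substitute each of them for $T$ in a copy of $N$ with fresh
variables $Z_r$. The meet $t$ of all these copies satisfies a) and b).
\end{proof}

Applied to the single condition $\dim s\geq1$, the lemma reduces weak to strong
satisfiability. Applied to $\dim s\geq d$, it gives the converse reduction. We
shall feed it conditions of the following kinds.

\begin{observation}\label{o:Express}
``$\dim s=k$'' is the conjunction of $\dim s\geq k$ and $\dim\neg s\geq d-k$. In
particular, being a point is expressible by dimension conditions. For a point
$P$ and any subspace $S$, so are
\[ \begin{array}{lcl}
P\leq S&\Leftrightarrow&\dim(P\wedge S)=1,\\
P\perp S&\Leftrightarrow&\dim(P\wedge\neg S)=1,\\
P\not\perp S&\Leftrightarrow&\dim(P\wedge\neg S)=0 .
\end{array} \]
\end{observation}

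\section{Both Problems are Complete from Dimension Three on}

\subsection{One Type of Equation Suffices}

A \textsf{$\ast$-polynomial} is a polynomial in some unknowns and their
conjugates. A \textsf{basic system} in unknowns $x_0,\ldots,x_n$ consists of the
\textsf{prescribed values} $x_0=0$ and $x_1=1$ together with equations
\begin{equation}\label{e:Basic}
x_j^*\,(x_k-x_\ell)\;=\;x_m\qquad\text{for }(j,k,\ell,m)\in E ,
\end{equation}
where $E\subseteq\{0,\ldots,n\}^4$. We always include $(1,1,0,1)$ in $E$, which
adds the true equation $1^*(1-0)=1$.

\begin{lemma}\label{l:Basic}
From finitely many $\ast$-polynomials over $\IZ$, a Turing machine can compute in
polynomial time a basic system that is solvable in exactly those $\IF$ in which
they have a common root. For coefficients from $\IK$, a BSS machine can do the
same, with the coefficients as further prescribed values.
\end{lemma}

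\begin{proof}
Starting from the unknowns and the prescribed values, the $\ast$-polynomials can
be evaluated by polynomially many conjugations, subtractions, and
multiplications: write $y+z$ as $y-(0-z)$, and build integers and powers along
their binary expansions. Introduce a new unknown $w$ for the result of each
step. The three kinds of step read
\[ \begin{array}{lcl}
w=x^*&\text{ as }& x^*(1-0)=w,\\
w=y-z&\text{ as }& 1^*(y-z)=w,\\
w=xy&\text{ as }& v^*(y-0)=w,\quad\text{after a step }v=x^* .
\end{array} \]
That a final result $y$ vanishes reads as $1^*(y-0)=0$.
\end{proof}

\subsection{A Basic Equation is a Right Angle}

Let $\vec o,\vec a,\vec b\in\calH$ be pairwise orthogonal non-zero vectors,
spanning the points $O,A,B$. Then $\alpha:=\ip{\vec a}{\vec a}$ and
$\beta:=\ip{\vec b}{\vec b}$ are non-zero elements of $\IK$. Define
\[ \Theta(x):=\IF(\vec o+x\vec a+x\vec b)
\qquad\text{and}\qquad
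[X,Y]:=(X\vee B)\wedge(Y\vee A). \]
The map $\Theta$ is injective, and $\Theta(0)=O$. One may picture
$\IF(\vec o+x\vec a+y\vec b)$ as the point $(x,y)$ of an affine plane with origin
$O$. The scalars then sit on the diagonal, and $[X,Y]$ is where the vertical
through $X$ meets the horizontal through $Y$.

\begin{lemma}\label{l:Angle}
For all $x,y,z,w,u\in\IF$:
\begin{enumerate}
\item[a)] $[\Theta(x),\Theta(y)]=\IF(\vec o+x\vec a+y\vec b)$.
\item[b)] The relation
\[ [\Theta(x),\Theta(u)]\;\perp\;
\big([\Theta(y),O]\vee[\Theta(z),\Theta(w)]\big)\wedge\neg O \]
holds if and only if $\alpha\,x^*(y-z)=\beta\,u^*w$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) In coordinates with respect to $\vec o,\vec a,\vec b$, the space
$\Theta(x)\vee B$ consists of all $(\lambda,\lambda x,\mu)$, and
$\Theta(y)\vee A$ of all $(\lambda,\mu,\lambda y)$. They share exactly the
multiples of $(1,x,y)$.

b) By a), the join on the right consists of all $\lambda(1,y,0)+\mu(1,z,w)$. Such
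a vector is orthogonal to $\vec o$ just when $\lambda+\mu=0$. So the right hand
side is spanned by $(0,y-z,-w)$, also if this vector is zero. The left hand side
is spanned by $(1,x,u)$. The scalar product of the latter with the former is
$\alpha\,x^*(y-z)-\beta\,u^*w$.
\end{proof}

\subsection{Translating a Basic System}

Given a basic system, take variables $A,B,U,X_0,\ldots,X_n$, write $O$ for $X_0$,
and consider the following requirements.
\begin{enumerate}
\item[i)] All variables are points, and $O,A,B$ are pairwise orthogonal.
\item[ii)] $X_1\leq O\vee A\vee B$, and $X_1$ is orthogonal to none of $O,A,B$.
\item[iii)] $X\leq O\vee X_1$ and $X\not\perp O$ for each $X$ among
$U,X_2,\ldots,X_n$.
\item[iv)] $[X_j,U]\perp\big([X_k,O]\vee[X_\ell,X_m]\big)\wedge\neg O$ for each
$(j,k,\ell,m)\in E$.
\end{enumerate}

\begin{proposition}\label{p:Translate}
Let $\calH$ be any $\IF$-unitary space of dimension $d\geq3$. Then i)--iv) can be
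met in $\Gr(\calH)$ if and only if the basic system is solvable in $\IF$.
Moreover, i)--iii) imply that each $[X_j,U]$ is a point.
\end{proposition}

\begin{proof}
Given a solution $x_0,\ldots,x_n$, choose any pairwise orthogonal non-zero
$\vec o,\vec a,\vec b$ and put
\[ A:=\IF\vec a,\qquad B:=\IF\vec b,\qquad X_j:=\Theta(x_j),\qquad
U:=\Theta(\alpha/\beta). \]
Then i)--iii) are evident. Since $\alpha/\beta$ is real, iv) follows from
(\ref{e:Basic}) by Lemma~\ref{l:Angle}b).

Conversely, assume i)--iii) and pick any vector spanning $X_1$. By ii) it has the
form $\vec o+\vec a+\vec b$ with non-zero summands from $O$, $A$, and $B$. Define
$\Theta$ from these, so that $X_0=\Theta(0)$ and $X_1=\Theta(1)$. By iii), each
of $U,X_2,\ldots,X_n$ is spanned by some $\lambda\vec o+\mu(\vec a+\vec b)$ with
$\lambda\neq0$. Hence $U=\Theta(u)$ and $X_j=\Theta(x_j)$ for certain
$u,x_j\in\IF$ with $x_0=0$ and $x_1=1$. Each $[X_j,U]$ is thus a point by
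Lemma~\ref{l:Angle}a). If iv) holds too, Lemma~\ref{l:Angle}b) gives
\[ \alpha\,x_j^*(x_k-x_\ell)\;=\;\beta\,u^*x_m
\qquad\text{for }(j,k,\ell,m)\in E . \]
The case $(1,1,0,1)$ says $\alpha=\beta u^*$. Cancelling this non-zero factor
leaves (\ref{e:Basic}).
\end{proof}

\subsection{The Completeness Theorem}

\begin{theorem}[cf.\ \cite{HZ}]\label{t:Main}
\begin{enumerate}
\item[a)] From $d\geq3$ and finitely many $\ast$-polynomials over $\IZ$, a Turing
machine can compute, in time polynomial in $d$ and in their binary length, a term
$t$ with the following property. For every $\ast$-subfield $\IF$ of $\IC$ and
every $\IF$-unitary space $\calH$ of dimension $d$, these are equivalent:
\begin{itemize}
\item the $\ast$-polynomials have a common root in $\IF$;
\item $t$ is strongly satisfiable in $\Gr(\calH)$;
\item $t$ is weakly satisfiable in $\Gr(\calH)$.
\end{itemize}
\item[b)] For every $\IF$-unitary space $\calH$ of dimension $d\geq3$, both
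$\SAT_{\Gr(\calH)}$ and $\sat_{\Gr(\calH)}$ are $\BP(\NP^0_\IK)$--hard. For
standard $\calH$ they are $\BP(\NP^0_\IK)$--complete.
\item[c)] For every $\IF$ and $d\geq3$, strong and weak satisfiability with
constants over $\Gr(\IF^d)$ are $\NP_\IK$--complete.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Pass to a basic system by Lemma~\ref{l:Basic}. Write i)--iv) as a list
$\Sigma$ of dimension conditions by Observation~\ref{o:Express}. This is
legitimate because each relation has a point on its left: by i) or, in the case
of iv), by the last claim of Proposition~\ref{p:Translate}. Let $t$ be the term
that Lemma~\ref{l:Compile} produces from $\Sigma$. None of these steps refers to
$\IF$ or $\calH$, and all take polynomial time. By Lemma~\ref{l:Compile}, weak
and strong satisfiability of $t$ are each equivalent to the satisfiability of
$\Sigma$. By Proposition~\ref{p:Translate} this is equivalent to the existence of
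a common root.

b) To an instance of $\FEAS_{\IZ,\IK}$ add the $\ast$-polynomial $x-x^*$ for each
unknown $x$. The roots in $\IF$ of the enlarged list are the roots in $\IK$ of
the original one. So a) and Fact~\ref{f:Feas}b) give hardness. Membership is
Proposition~\ref{p:Upper}a).

c) Treat an instance of $\FEAS_{\IK,\IK}$ in the same way. Then, for each
prescribed value $x_j=c$, including $x_0=0$ and $x_1=1$, fix the variable $X_j$
of $t$ to the constant $\IF(\vec e_1+c\vec e_2+c\vec e_3)$, where the $\vec e_r$
are the canonical basis vectors.

In the first half of the proof of Proposition~\ref{p:Translate}, the choice
$(\vec o,\vec a,\vec b)=(\vec e_1,\vec e_2,\vec e_3)$ yields an assignment that
agrees with these constants. In the second half, span $X_1$ by
$\vec e_1+\vec e_2+\vec e_3$. Since $O=\IF\vec e_1$ is orthogonal to $A$ and $B$,
we get $\vec o=\vec e_1$ and $\vec a+\vec b=\vec e_2+\vec e_3$. The constant
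attached to $c$ is therefore $\Theta(c)$, and the solution obtained takes all
prescribed values. Now apply Fact~\ref{f:Feas}a) and
Proposition~\ref{p:Upper}b).
\end{proof}

\begin{corollary}
For each $d\geq3$, weak and strong satisfiability over $\Gr(\IR^d)$ and over
$\Gr(\IC^d)$ are complete for $\BP(\NP^0_\IR)=\exists\IR$. With constants they
are complete for $\NP_\IR$. Over $\Gr(\IQ^d)$, both problems are polynomial-time
equivalent to Hilbert's tenth problem over $\IQ$.
\end{corollary}

\begin{digression}\label{d:Field}
In \cite[\S2.4]{HZ} a non-real $\ast$-subfield is taken to have the form
$\IK+i\IK$. As $\IQ(\sqrt{-2})$ shows, this is an assumption, which is why
Convention~\ref{c:Standard} spells it out. We have used it only to avoid the
machine constant $\theta^2$ in Proposition~\ref{p:Upper}a). There it cannot
simply be omitted, for the following reason.

For each prime $p$ take an elliptic curve $C_p\colon y^2=f_p(x)$ over $\IQ$, with
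$f_p$ cubic and with $j$-invariant $1/p$. No two of these are isogenous over
$\overline{\IQ}$, because integrality of $j$ at a prime is an isogeny invariant
\cite[VII.5.5 and VII.7.2]{Silverman}. Choose algebraically independent reals
$u_p$ with $f_p(u_p)<0$, and purely imaginary $v_p$ with $v_p^2=f_p(u_p)$. Let
$R$ be the field of real algebraic numbers. For a set $S$ of primes,
$\IF_S:=R(u_p,v_p:p\in S)$ is a $\ast$-subfield of $\IC$. The system
\[ y^2=f_p(x),\qquad y^*=-y,\qquad yz=1 \]
is solvable in $\IF_S$ if $p\in S$. For $p\notin S$, a solution would define a
rational map over $R$ from a finite product of curves $C_q$, $q\neq p$, to $C_p$.
Rational maps between abelian varieties are translates of homomorphisms
\cite[\S\S2--3]{Milne}, so this map is constant. Then $y\in R$ is real,
contradicting $y^*=-y\neq0$.

By Theorem~\ref{t:Main}a), the uncountably many languages $\SAT_{\Gr(\IF_S^3)}$
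are therefore pairwise distinct, and some of them are undecidable. On the other
hand, $\IK=\IF_S\cap\IR$ lies between the real closed fields $R$ and $\IR$. By
\cite{Tarski}, $\FEAS_{\IZ,\IK}$ then equals $\FEAS_{\IZ,\IR}$ and is decidable;
hence so is every language in $\BP(\NP^0_\IK)$.
\end{digression}

\end{document}
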